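\documentclass[twoside,10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newtheorem{Exa}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}(2,\C)}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\GG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The residue formula for the enclosed volume of CMC surfaces]{A short proof of the residue formula for the enclosed volume of constant mean curvature surfaces in the 3-sphere}
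\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Heller, Heller and Traizet expressed the enclosed volume of a compact CMC surface in $\mathbb S^3$ through its Willmore energy and a holonomy on the Chern-Simons line bundle, and they evaluated this holonomy from the residues of a DPW potential. We give short proofs of both results. The regularizing gauges are chosen so that the potential becomes a closed loop of smooth flat connections. The residue formula then follows from one pointwise identity and Stokes' theorem, with no Wess-Zumino integral to evaluate and no limit to take.
\end{abstract}

\maketitle

\section{Introduction}

Area and enclosed volume are the two quantities compared in the isoperimetric problem, and it is natural to ask for their values on a given compact surface of constant mean curvature (CMC). In the 3-sphere such a surface is encoded by a family of flat connections $\nabla^\lambda$, $\lambda\in\C^*$. In higher genus this family is rarely explicit. What one constructs instead, following Dorfmeister, Pedit and Wu \cite{DPW}, is a meromorphic potential $\eta$ which is gauge equivalent to it away from finitely many poles. One would therefore like to read off both quantities from $\eta$.

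For the area, or equivalently the Willmore energy, there is a residue formula \cite{HHT1,HHT}. For the volume, the starting point is Hitchin's work \cite{Hi2}, which relates the Wess-Zumino term of a harmonic map to the holonomy of the Chern-Simons line bundle along the curve $[\nabla^\lambda]$. Heller, Heller and Traizet extended this relation to CMC surfaces \cite[Theorem 2]{HHT}. Their main result \cite[Theorem 3]{HHT} computes the holonomy from the residues of $\eta$ and its local regularizing gauges. They applied it to the Lawson-type surfaces of \cite{CHHT}. A sequel \cite{HHTper} treats periodic surfaces in $\R^3$, where a second order invariant of the family takes the place of the holonomy.

The proof of the residue formula in \cite[Section 4.3]{HHT} lifts $[\nabla^\lambda]$ to a path of smooth connections which is not closed. The gauge between its end points has to be extended explicitly to a 3-manifold. Three integrals, one of them a Wess-Zumino term, are then estimated on each of three shrinking annuli around every pole, and the formula appears in the limit after several cancellations.

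In this paper we close the lift before integrating. A local regularizing gauge can be multiplied by any path of upper triangular matrices, and a suitable path makes the end points match. This step alone produces the logarithmic terms of the formula. For the resulting closed loop, the integrand of the holonomy is an exact form on the surface plus a derivative in the loop parameter, so Stokes' theorem gives the residues. The pointwise identity behind this also yields the properties of the Chern-Simons bundle that are needed. Both theorems are obtained under the original hypotheses, and no result of \cite{HHT} is used in their proofs.

Several ingredients are borrowed. Lemma \ref{lem:identity} is a form of the standard computation that links Chern-Simons theory to the Wess-Zumino-Witten model \cite{EMSS}, and Proposition \ref{pro:descent} is classical \cite{RSW,Freed}. The calculation in Section \ref{sec:volume} is that of \cite{Hi2,HHT}. Lemma \ref{lem:triangular}, the interpolation of gauges on nested annuli, and the freedom to insert a triangular factor all occur in \cite[Section 4.3]{HHT}, where this freedom serves to admit gauges that are not holomorphic in the unit $\lambda$-disk. Our contribution is to use it to close the lift, and to observe that the Wess-Zumino term then vanishes pointwise.

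Section \ref{sec:cs} proves the gauge identity and sets up the holonomy. Section \ref{sec:volume} relates the holonomy to the enclosed volume. Section \ref{sec:dpw} proves the residue formula (Theorem \ref{thm:main}) and illustrates it on the Lawson-type surfaces.

\section{The Chern-Simons line bundle and its holonomy}\label{sec:cs}

Let $\Sigma$ be a compact connected Riemann surface. We identify a connection $d+A$ on $\Sigma\times\C^2$ with its $\mathfrak{sl}(2,\C)$-valued 1-form $A$. It is flat if $dA+A\wedge A=0$. A gauge $g\colon\Sigma\to\SL$ acts from the right by
\[A.g=g^{-1}Ag+g^{-1}dg.\]
Paths of connections and of gauges are parametrized by $\tau\in I=[\tau_1,\tau_2]$ and are smooth in all variables. A dot stands for $\partial_\tau$, and $d$ never involves $\tau$. Recall that $\tr(\alpha\wedge\beta)=-\tr(\beta\wedge\alpha)$ for matrix-valued 1-forms.

The group $\SL$ deformation retracts onto $\SU=\mathbb S^3$, so its first two homotopy groups vanish. Hence every gauge on $\Sigma$ can be joined to $\Id$ by a path. Likewise, if $B$ is a compact oriented 3-manifold with $\partial B=\Sigma$, every path of gauges extends smoothly to $B$, by using a null-homotopy on a collar.

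\subsection{A gauge identity}

\begin{Lem}\label{lem:identity}
Let $A$ be a path of flat connections and $g$ a path of gauges on an open subset of $\Sigma$. Put $\tilde A=A.g$, $\mu=dg\,g^{-1}$ and $\xi=\dot g g^{-1}$. Then
\begin{equation}\label{eq:identity}
\tr(\tilde A\wedge\dot{\tilde A})=\tr(A\wedge\dot A)-2\,d\tr(A\xi)+\partial_\tau\tr(\mu\wedge A)+\tr(\mu\wedge d\xi).
\end{equation}
\end{Lem}

\begin{proof}
We have $\dot\mu=d\xi+[\xi,\mu]$, and therefore
\[\tilde A=g^{-1}(A+\mu)g,\qquad \dot{\tilde A}=g^{-1}\big(\dot A+d\xi+[A,\xi]\big)g.\]
Expanding the product gives six terms. The two that contain a commutator are
\begin{align*}
\tr(A\wedge[A,\xi])&=2\tr(A\wedge A\,\xi)=-2\tr(dA\,\xi)=-2\,d\tr(A\xi)-2\tr(A\wedge d\xi),\\
\tr(\mu\wedge[A,\xi])&=\tr([\xi,\mu]\wedge A)=\tr(\dot\mu\wedge A)+\tr(A\wedge d\xi).
\end{align*}
The other four are $\tr(A\wedge\dot A)$, $\tr(A\wedge d\xi)$, $\tr(\mu\wedge\dot A)$ and $\tr(\mu\wedge d\xi)$. In the sum the multiples of $\tr(A\wedge d\xi)$ cancel, and \eqref{eq:identity} remains.
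\end{proof}

\subsection{The line bundle and its connection}

For a path $A$ of flat connections on $\Sigma$ put
\[S(A)=\frac1{4\pi i}\int_I\int_\Sigma\tr(A\wedge\dot A)\,d\tau.\]
For a single connection $A$ and a gauge $g$, extended to $B$, put
\begin{equation}\label{eq:Theta}
\Theta(A,g)=\exp\left(\frac1{4\pi i}\int_\Sigma\tr(\mu\wedge A)+\frac1{12\pi i}\int_B\tr(\mu\wedge\mu\wedge\mu)\right),\qquad\mu=dg\,g^{-1}.
\end{equation}
The 3-form here is the pull-back of a closed form on $\SL$, whose restriction to $\SU$ is $-12$ times the volume form of the unit sphere. Its periods thus lie in $24\pi^2\Z$, and $\Theta$ depends neither on $B$ nor on the extension.

A gauge transformation changes the Chern-Simons form $\tr(A\wedge dA+\frac23A\wedge A\wedge A)$ by $-d\tr(\mu\wedge A)-\frac13\tr(\mu\wedge\mu\wedge\mu)$, see \cite{Freed}. So \eqref{eq:Theta} is the usual cocycle $\exp(i\,\mathrm{CS}(A.g)-i\,\mathrm{CS}(A))$ of \cite{RSW,HHT}. We only use the expression \eqref{eq:Theta}.

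\begin{Pro}\label{pro:descent}
Let all connections be flat.
\begin{enumerate}[(a)]
\item For paths $A$ and $g$,
\[e^{S(A.g)}=e^{S(A)}\,\frac{\Theta(A(\tau_2),g(\tau_2))}{\Theta(A(\tau_1),g(\tau_1))}.\]
\item $\Theta(A,gg')=\Theta(A,g)\,\Theta(A.g,g')$.
\item If $A.g=A$, then $\Theta(A,g)=1$.
\end{enumerate}
\end{Pro}

\begin{proof}
(a) Extend the path $g$ to $B$. From $d\mu=\mu\wedge\mu$ and $\dot\mu=d\xi+[\xi,\mu]$ we get
\[\tfrac13\,\partial_\tau\tr(\mu\wedge\mu\wedge\mu)=\tr(d\xi\wedge d\mu)=d\tr(\mu\wedge d\xi).\]
By Stokes' theorem, the last two terms of \eqref{eq:identity} therefore integrate over $\Sigma$ to $4\pi i\,\partial_\tau\log\Theta(A,g)$. The exact term integrates to zero. Now integrate over $I$.

(b) Join $\Id$ to $g'$ by a path $u$. The path $A.(gu)$ arises from the constant path $A$ by the gauges $gu$, and from the constant path $A.g$ by the gauges $u$. By (a), both $\Theta(A,gg')/\Theta(A,g)$ and $\Theta(A.g,g')$ equal $e^{S(A.(gu))}$.

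(c) The equation $A.g=A$ reads $dg=[g,A]$. It is linear, and its solutions have constant determinant. So $(1-t)\Id+tg$ is a solution for every $t\in\C$, and its determinant is a polynomial in $t$ with value $1$ at $t=0$ and $t=1$. Move $t$ from $0$ to $1$ avoiding the zeros of this polynomial, and divide by a continuous square root of it. This gives a path of gauges fixing $A$ from $\Id$ to $\pm g$. By (a), $\Theta(A,g)=\Theta(A,\pm g)=1$.
\end{proof}

Let $\mathcal M(\Sigma)$ be the moduli space of flat unitary connections, viewed as the space of flat unitarizable connections modulo complex gauges. By (b) and (c), the relation $(A,v)\sim(A.g,\Theta(A,g)v)$, $v\in\C$, defines a complex line over each point of $\mathcal M(\Sigma)$. These lines form the Chern-Simons bundle $\mathcal L$. Its connection $\mathcal D$ is induced by the connection form $X\mapsto\frac i{4\pi}\int_\Sigma\tr(A\wedge X)$. Thus parallel transport along a path $A$ is multiplication by $e^{S(A)}$, and (a) says that this respects $\sim$.

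If $A(\tau_2)=A(\tau_1).g$, the path $A$ covers a loop $\gamma$ in $\mathcal M(\Sigma)$, with holonomy
\begin{equation}\label{eq:hol}
\Hol(\mathcal D,\gamma)=e^{S(A)}\,\Theta(A(\tau_1),g)^{-1}.
\end{equation}
By Proposition \ref{pro:descent} this number does not depend on $g$, and it is unchanged if $A$ is replaced by $A.u$ for a path of gauges $u$. If $A$ itself is closed, the holonomy is just $e^{S(A)}$.

\section{Holonomy and enclosed volume}\label{sec:volume}

Let $f\colon\Sigma\to\SU=\mathbb S^3$ be a conformal immersion of constant mean curvature $H$, for the metric $-\frac12\tr(XY)$ on $\mathfrak{su}(2)$. With any extension of $f$ to $B$, the enclosed volume and the Willmore energy are
\[\mathcal V(f)=-\frac1{12}\int_B\tr\big((f^{-1}df)^{\wedge3}\big)\in\R/2\pi^2\Z,\qquad
\mathcal W(f)=(1+H^2)\operatorname{Area}(f).\]

\subsection{The associated family}

Choose distinct Sym points $\lambda_1=e^{i\tau_1}$ and $\lambda_2=e^{i\tau_2}$ with $H=i\frac{\lambda_1+\lambda_2}{\lambda_1-\lambda_2}$, the sign convention for $H$ being that of \cite{HHT}. Define a $(1,0)$-form $\Phi$ by
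\[f^{-1}df=(\lambda_2^{-1}-\lambda_1^{-1})\Phi-(\lambda_2-\lambda_1)\Phi^*.\]
It is classical \cite{Hi,Bo,SKKR} that the connections
\begin{equation}\label{eq:family}
\nabla^\lambda=d+(\lambda^{-1}-\lambda_1^{-1})\Phi-(\lambda-\lambda_1)\Phi^*
\end{equation}
are flat for $\lambda\in\C^*$ and unitary for $|\lambda|=1$. As $\nabla^{\lambda_1}=d$ and $\nabla^{\lambda_2}=d.f$, the curve
\[\gamma\colon I\to\mathcal M(\Sigma),\qquad\tau\mapsto[\nabla^{e^{i\tau}}]\]
is a loop. The area form of $f$ is $\frac i2|\lambda_2-\lambda_1|^2\tr(\Phi\wedge\Phi^*)$ and $1+H^2=4|\lambda_2-\lambda_1|^{-2}$, so
\[\mathcal W(f)=2i\int_\Sigma\tr(\Phi\wedge\Phi^*).\]

\subsection{The volume formula}

\begin{The}[{\cite{Hi2}, \cite[Theorem 2]{HHT}}]\label{thm:volume}
With $\delta=\tau_2-\tau_1$,
\[\Hol(\mathcal D,\gamma)=\exp\left(\frac i{4\pi}(\delta-\sin\delta)\,\mathcal W(f)-\frac i\pi\mathcal V(f)\right).\]
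\end{The}

\begin{proof}
Write $\nabla^{e^{i\tau}}=d+A(\tau)$. Then $\dot A=-ie^{-i\tau}\Phi-ie^{i\tau}\Phi^*$, so
\[\tr(A\wedge\dot A)=-2i\big(1-\cos(\tau-\tau_1)\big)\tr(\Phi\wedge\Phi^*)\]
and $S(A)=\frac i{4\pi}(\delta-\sin\delta)\mathcal W(f)$. Moreover $A(\tau_1)=0$, and $\Theta(0,f)=\exp(\frac i\pi\mathcal V(f))$ by \eqref{eq:Theta}. Insert both into \eqref{eq:hol}.
\end{proof}

\section{Meromorphic potentials}\label{sec:dpw}

\subsection{The holonomy in terms of residues}

Let $\eta=\eta^\lambda$ be a DPW potential for $f$. This is a family of meromorphic $\mathfrak{sl}(2,\C)$-valued 1-forms on $\Sigma$, with poles $p_1,\dots,p_n$, from which $f$ is recovered on $\Sigma^*=\Sigma\setminus\{p_1,\dots,p_n\}$ as follows \cite{DPW}. There is a solution of $d\Psi=\Psi\eta$ whose monodromy is unitary for $|\lambda|=1$ and trivial at the Sym points. If $\Psi=FB_+$ is its loop group Iwasawa decomposition, then $B_+$, $F^{\lambda_1}$ and $F^{\lambda_2}$ are single valued on $\Sigma^*$, and $f=F^{\lambda_2}(F^{\lambda_1})^{-1}$. The family \eqref{eq:family} is then
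\begin{equation}\label{eq:dpw}
\nabla^\lambda=(d+\eta^\lambda).b\quad\text{on }\Sigma^*,\qquad b=(F^{\lambda_1}B_+)^{-1}.
\end{equation}
All we need from this construction is that \eqref{eq:dpw} holds for some path $b$ of gauges on $\Sigma^*$. From now on $\lambda=e^{i\tau}$ with $\tau\in I$, and we regard all objects as functions of $\tau$.

\begin{The}[{\cite[Theorem 3]{HHT}}]\label{thm:main}
Let the poles of $\eta$ be simple, with residues $R_j=\Res_{p_j}\eta$. Suppose that:
\begin{enumerate}[(i)]
\item for each $j$ there are a coordinate $z$ centered at $p_j$, an integer $k_j\geq1$ and a smooth path $N_j\colon I\to\SL$ such that $\eta.G_j$ is holomorphic at $p_j$, where
\[G_j=N_jZ_j,\qquad Z_j=\diag(z^{-k_j},z^{k_j});\]
\item $\eta^{\lambda_2}=h^{-1}\eta^{\lambda_1}h$ for a constant $h\in\SL$.
\end{enumerate}
Let $a_j$ be the upper left entry of $h_j=N_j(\tau_1)^{-1}hN_j(\tau_2)$. Then $a_j\neq0$ and
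\begin{equation}\label{eq:main}
\Hol(\mathcal D,\gamma)=\exp\sum_{j=1}^n\left(\int_I\tr\big(R_j\dot N_jN_j^{-1}\big)\,d\tau-2k_j\log a_j\right).
\end{equation}
\end{The}

Since $\dot N_jN_j^{-1}d\tau=\frac{\partial G_j}{\partial\lambda}G_j^{-1}d\lambda$, this is the formula of \cite{HHT}. There the $N_j$ are taken holomorphic in the unit $\lambda$-disk, a condition removed in \cite[Remark 5]{HHT} and not needed here. The proof takes up the next three subsections.

\subsection{Closing the local gauges}

\begin{Lem}\label{lem:triangular}
The matrix $N_j^{-1}R_jN_j$ is upper triangular with diagonal $(k_j,-k_j)$, and $h_j$ is upper triangular. In particular $a_j\ne0$.
\end{Lem}

\begin{proof}
Conjugation $X\mapsto Z_j^{-1}XZ_j$ keeps the diagonal of $X$, and multiplies the upper right entry by $z^{2k_j}$ and the lower left entry by $z^{-2k_j}$. The form
\[\eta.G_j=Z_j^{-1}(N_j^{-1}\eta N_j)Z_j-\diag(k_j,-k_j)\frac{dz}z\]
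is holomorphic, which gives the first claim. Hence the first column of $N_j$ spans the eigenline of $R_j$ for the eigenvalue $k_j$. By (ii), $h$ maps this line at $\tau_2$ to the line at $\tau_1$, which is the second claim.
\end{proof}

Choose a path $T_j$ of upper triangular matrices in $\SL$ from $\Id$ to $h_j^{-1}$, and put $M_j=N_jT_j$. Then
\begin{equation}\label{eq:closed}
M_j(\tau_2)=h^{-1}M_j(\tau_1).
\end{equation}
The gauge $M_jZ_j=G_j\,(Z_j^{-1}T_jZ_j)$ still makes $\eta$ holomorphic at $p_j$, because the factor $Z_j^{-1}T_jZ_j$ is holomorphic there with determinant $1$. The upper left entry $t_j$ of $T_j$ runs from $1$ to $1/a_j$, and Lemma \ref{lem:triangular} gives
\[\tr\big(R_j\dot M_jM_j^{-1}\big)-\tr\big(R_j\dot N_jN_j^{-1}\big)=\tr\big(N_j^{-1}R_jN_j\,\dot T_jT_j^{-1}\big)=2k_j\frac{\dot t_j}{t_j}.\]
So \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:goal}
\Hol(\mathcal D,\gamma)=\exp\sum_{j=1}^n\int_I\tr\big(R_j\dot M_jM_j^{-1}\big)\,d\tau.
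\end{equation}

\subsection{A closed lift of $\gamma$}

Choose a path $C$ in $\SL$ from $\Id$ to $h^{-1}$. By \eqref{eq:closed}, each $C^{-1}M_j$ is a loop. Fix $\eps>0$, once and for all, so that the coordinate disks $r=|z|<4\eps$ around the poles are disjoint. As $\SL$ is simply connected, we can contract the loop $Z_j|_{r=\eps}$ and the loop $C^{-1}M_j$. This gives smooth $\SL$-valued maps $E_j(z)$, for $z\neq 0$, and $P_j(r,\tau)$ with
\[E_j=\begin{cases}Z_j&\text{for }r\le\eps,\\ \Id&\text{for }r\ge2\eps,\end{cases}\qquad
P_j=\begin{cases}C^{-1}M_j&\text{for }r\le2\eps,\\ \Id&\text{for }r\ge3\eps,\end{cases}\qquad
P_j(r,\tau_1)=P_j(r,\tau_2).\]
Define a path of gauges on $\Sigma^*$ by $\GG=CP_jE_j$ on the $j$-th punctured disk and $\GG=C$ elsewhere. Put $\mu=d\GG\,\GG^{-1}$ and $\xi=\dot\GG\GG^{-1}$. Then
\begin{equation}\label{eq:properties}
\GG(\tau_2)=h^{-1}\GG(\tau_1)\qquad\text{and}\qquad\tr(\mu\wedge d\xi)=0\quad\text{on }\Sigma^*.
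\end{equation}
The first property is clear. For the second, note that $\GG=M_j(\tau)E_j(z)$ where $r\le2\eps$, so $\xi=\dot M_jM_j^{-1}$ and $d\xi=0$ there. On the rest of the disk $\GG$ depends only on $r$ and $\tau$, so $\mu$ and $d\xi$ are both multiples of $dr$. Outside the disks $\mu=0$.

Let $\tilde\eta=\eta.\GG$. For $r\le\eps$ it equals $\eta.(M_jZ_j)$ and is holomorphic. Hence $\tilde\eta$ is a path of smooth flat connections on all of $\Sigma$. It is closed, by (ii) and \eqref{eq:properties}.

By \eqref{eq:dpw}, the gauge $u=\GG^{-1}b$ takes $d+\tilde\eta$ to $\nabla^\lambda$ on $\Sigma^*$. On a disk around $p_j$ both connections have parallel frames, smooth in $(z,\tau)$, and in these frames $u$ is independent of $z$. So $u$ extends smoothly to $\Sigma\times I$. Thus $\tilde\eta$ is a closed lift of $\gamma$, and
\begin{equation}\label{eq:holS}
\Hol(\mathcal D,\gamma)=e^{S(\tilde\eta)}.
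\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\Sigma_\eps$ be the complement of the disks $r<\eps$. On these disks $\tilde\eta$ has type $(1,0)$ for all $\tau$, so they do not contribute to $S(\tilde\eta)$. On $\Sigma_\eps$ the potential $\eta$ is flat and of type $(1,0)$, so $\tr(\eta\wedge\dot\eta)=0$. Lemma \ref{lem:identity} and \eqref{eq:properties} give
\[\tr(\tilde\eta\wedge\dot{\tilde\eta})=-2\,d\tr(\eta\,\xi)+\partial_\tau\tr(\mu\wedge\eta).\]
The last term integrates to zero over $I$, because the values of $\mu$ and $\eta$ at $\tau_2$ are those at $\tau_1$ conjugated by $h$. The boundary of $\Sigma_\eps$ consists of the circles $r=\eps$, oriented clockwise, and on them $\xi=\dot M_jM_j^{-1}$ is independent of $z$. By Stokes' theorem and the residue theorem,
\[S(\tilde\eta)=\sum_{j=1}^n\int_I\frac1{2\pi i}\oint_{|z|=\eps}\tr\big(\eta\,\dot M_jM_j^{-1}\big)\,d\tau=\sum_{j=1}^n\int_I\tr\big(R_j\dot M_jM_j^{-1}\big)\,d\tau.\]
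With \eqref{eq:holS} this is \eqref{eq:goal}.\qed

\medskip

Comparing Theorems \ref{thm:volume} and \ref{thm:main} gives the volume.

\begin{Cor}
Under the hypotheses of Theorem \ref{thm:main},
\[\mathcal V(f)=\frac{\delta-\sin\delta}4\,\mathcal W(f)+\pi i\sum_{j=1}^n\left(\int_I\tr\big(R_j\dot N_jN_j^{-1}\big)\,d\tau-2k_j\log a_j\right)\mod2\pi^2.\]
\end{Cor}

\begin{Rem}\label{rem:berry}
The right hand side of \eqref{eq:main} depends only on the residues and on $h$. Let $v_j$ be the first column of $N_j$, and let $w_j$ be the row vector with $w_jR_j=k_jw_j$ and $w_jv_j=1$. Then $R_j=k_j(2v_jw_j-\Id)$, so $\tr(R_j\dot N_jN_j^{-1})=2k_jw_j\dot v_j$. Also $hv_j(\tau_2)=a_jv_j(\tau_1)$. Hence
\[\Hol(\mathcal D,\gamma)=\prod_{j=1}^n\kappa_j^{-2k_j},\qquad\kappa_j=a_j\exp\left(-\int_Iw_j\dot v_j\,d\tau\right).\]
The number $\kappa_j$ is unchanged when $v_j$ is rescaled. It is the Berry phase \cite{Simon} of the eigenline of $R_j$, with the end points identified by $h$. This agrees with the known description of point sources in Chern-Simons theory by coadjoint orbits \cite{EMSS,AlMa}.
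\end{Rem}

\subsection{Example: Lawson-type CMC surfaces}

As an illustration, consider the surfaces of large genus constructed in \cite{CHHT}. We take the following data from \cite[Section 5]{HHT}. On a double cover, the potential has four simple poles with $k_j=1$, and
\[R_1=\begin{pmatrix}x_1&x_2+ix_3\\x_2-ix_3&-x_1\end{pmatrix},\qquad h=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.\]
Here $(x_1,x_2,x_3)$ runs on the quadric $x_1^2+x_2^2+x_3^2=1$ from $(-1,0,0)$ to $(1,0,0)$, and $\dot x_2\pm i\dot x_3\neq0$ at $\tau_2$. The other residues are conjugate to $R_1$ by constant matrices that commute with $h$ up to sign. The eigenvectors
\[v_1=\frac{(x_2+ix_3,\;1-x_1)^T}{\sqrt{2-2x_1}},\qquad w_1=\frac{(x_2-ix_3,\;1-x_1)}{\sqrt{2-2x_1}}\]
are smooth on $I$.

It follows that $\kappa_j=\pm\kappa_1$ for all $j$, and one computes
\[2w_1\dot v_1=i\,\frac{x_2\dot x_3-x_3\dot x_2}{1-x_1},\qquad a_1^2=\frac{\dot x_2+i\dot x_3}{\dot x_2-i\dot x_3}(\tau_2).\]
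Remark \ref{rem:berry} now gives
\[\Hol(\mathcal D,\gamma)=\kappa_1^{-8}=\left(\frac{\dot x_2-i\dot x_3}{\dot x_2+i\dot x_3}(\tau_2)\right)^{4}\exp\left(4i\int_I\frac{x_2\dot x_3-x_3\dot x_2}{1-x_1}\,d\tau\right).\]
This is \cite[Theorem 4]{HHT}, the formula from which the large genus expansion of the enclosed volume is derived there.

\end{document}
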